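# A telescoping proof of the skew Cauchy identity for edge Schur functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunna and Scrimshaw used the Yang–Baxter equation to prove a skew Cauchy identity between factorial Schur polynomials and edge Schur functions. We prove it directly from the tableau definitions. For one variable in each alphabet, the two sides are, row by row, the two ways of telescoping a difference of products. The symmetry of edge Schur functions follows. A separate short argument gives their Schur positivity and the crystal structure on edge labeled tableaux.

## 1. The theorem

We identify a partition with its diagram in English notation. The cell $b=(i,j)$ has content $c(b)=j-i$, and $\lambda'$ is the conjugate of $\lambda$. Let $\mathbf x=(x_1,\dots,x_n)$, $\mathbf y=(y_1,\dots,y_m)$ and $a=(a_c)_{c\in\mathbb Z}$ be indeterminates, and put $\tau^k a=(a_{c+k})_{c\in\mathbb Z}$. All identities are between formal power series over $\mathbb Z$.

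The *factorial Schur polynomial* is
$$
s_{\lambda/\mu}(\mathbf x|{-a})=\sum_T\prod_{b\in\lambda/\mu}\bigl(x_{T(b)}+a_{T(b)+c(b)}\bigr),
$$
summed over semistandard tableaux $T$ of shape $\lambda/\mu$ with entries in $[n]$.

An *edge labeled tableau* [TY, GS] of shape $\lambda/\mu$ is a semistandard tableau with entries in $[m]$, together with finitely many labels from $[m]$ on horizontal edges. In every column $j\ge1$, the available edges are the upper edges of the cells $(i,j)$ with $\mu'_j<i\le\lambda'_j+1$. Each such edge carries a set of labels. They must be larger than the entry above the edge and smaller than the entry below it, whenever those entries exist.

An entry $r$ has weight $y_r$, and a label $r$ on the upper edge of $b$ has weight $a_{c(b)}y_r$. The *edge Schur function* $E^{\lambda/\mu}(\mathbf y|a)$ is the sum, over these tableaux, of the product of the weights. Both functions are zero unless $\mu\subseteq\lambda$.

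**Theorem 1** (Gunna–Scrimshaw [GS, Theorem 3.14]). *For all partitions $\mu,\eta$,*
$$
\sum_\lambda s_{\lambda/\mu}(\mathbf x|{-a})\,E^{\lambda/\eta}(\mathbf y|\tau^{n+1}a)
=\prod_{i=1}^n\prod_{j=1}^m\frac1{1-x_iy_j}\;
\sum_\kappa s_{\eta/\kappa}(\mathbf x|{-a})\,E^{\mu/\kappa}(\mathbf y|\tau a).
$$

The truncated version in [GS] follows by setting $a_i=0$ for $i>N$.

**Indexing.** In [GS] both edge functions are printed with the same symbol $\mathbf a^n$, which identifies lattice column $i$ with diagonal $i-n-1$. This is our shift on the left. On the right, their lattice has the edge rows before the $n$ factorial rows, each of which shifts the diagonals by one. The shift there must therefore be $\tau$.

The correction is necessary. Take $n=m=1$ and $\mu=\eta=\varnothing$, and give the edge functions parameters $g$ on the left and $\tilde g$ on the right. The coefficients of $y_1$ are then $x_1+a_1+\sum_{c\ge0}g_c$ and $x_1+\sum_{c\ge0}\tilde g_c$, so $g\neq\tilde g$. With our shifts, the case $\mu=\eta=\varnothing$ produces the factor $\prod_j\prod_{c\ge1}(1+a_cy_j)$, exactly as in [GS, §3.5].

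### Previous proofs

The proof in [GS] realizes the two families as five-vertex models, one of them due to Zinn-Justin [ZJ]. It dualizes one model, supplies an $R$-matrix satisfying a Yang–Baxter equation, and applies the train argument. A boundary term is discarded under the assumption $\sup_j|x_i-a_j|<1$.

Skew Cauchy identities for larger families, with more parameters, were proved by the Yang–Baxter method by Aggarwal, Borodin, Petrov and Wheeler [ABPW, Proposition 3.7] and by Naprienko [Na, Proposition 5.15]. Bump, Hardt and Scrimshaw [BHS1, Theorem 5.27] obtained such an identity by constructing a deformed boson–fermion correspondence. They removed its analytic hypotheses in the factorial case in [BHS2]. For straight shapes, Molev [Mo, Theorem 3.1] had earlier proved the Cauchy identity for double and dual Schur functions using alternants.

### What is new

The contribution is the proof in §2. It uses no vertex model, $R$-matrix, Fock space, determinant or analytic hypothesis. It quotes no result, not even the symmetry of the functions involved. Its only algebraic input is that
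$$
(1+a_cy)-y(x+a_c)=1-xy
$$
does not depend on $c$.

Reducing to one variable and treating the rows independently is the classical method for $a=0$; see Gessel [Ge] and Fomin [Fo]. The telescoping sum for a single row is also known; see [BHS1, Lemma 2.1]. The new observation is that, once $\kappa$ is moved down one row, the summands on the two sides differ only by an exchange of two weights. The single-row sum then proves the whole skew identity.

In §3 we deduce symmetry. In §4, which is not needed for Theorem 1, we give a short proof of the crystal theorem and Schur positivity of [GS], with an explicit set of recording tableaux.

## 2. Proof of Theorem 1

### Step 1. One letter at a time

For a partition $\nu$, let
$$
\hat\nu=(\infty,\nu_1,\nu_2,\dots)
$$
be its diagram moved down one row, under an infinite first row. Thus $\hat\nu/\nu$ consists of the highest cell outside $\nu$ in each column. The shape $\lambda/\nu$ is a horizontal strip exactly when $\nu\subseteq\lambda\subseteq\hat\nu$. In that case put
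$$
S_k(x)_{\lambda\nu}=\prod_{b\in\lambda/\nu}(x+a_{k+c(b)}),\qquad
E_k(y)_{\nu\lambda}=y^{|\lambda/\nu|}\prod_{b\in\hat\nu/\lambda}(1+a_{k+c(b)}\,y).
$$
Let all other entries of these matrices, which are indexed by partitions, be zero. Then
$$
\begin{aligned}
s_{\lambda/\mu}(\mathbf x|{-a})&=\bigl[S_n(x_n)\cdots S_1(x_1)\bigr]_{\lambda\mu},\\
E^{\lambda/\mu}(\mathbf y|\tau^ka)&=\bigl[E_k(y_1)\cdots E_k(y_m)\bigr]_{\mu\lambda}.
\end{aligned}\tag{1}
$$

Indeed, a semistandard tableau is a chain of horizontal strips, which gives the first formula. For the second, suppose the entries $r$ fill the strip $\sigma/\nu$. A label $r$ cannot occur in a column that meets this strip. In each other column it can occur on exactly one edge, the upper edge of the cell of $\hat\nu/\sigma$ in that column. All labels can be chosen independently, which gives the second formula.

Products of these matrices are well defined and associative. Reading indices from left to right, a factor $S$ never increases the size of the partition, and a factor $E$ increases it by at most the $y$-degree that it contributes. So only finitely many sequences of partitions contribute to a given entry in a given $\mathbf y$-degree.

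### Step 2. A telescoping sum

Fix $k$ and single variables $x,y$. Put
$$
u_c=y(x+a_{k+c}),\qquad v_c=1+a_{k+c}\,y,
$$
so that $v_c-u_c=1-xy$. For $p\le q$ define
$$
F_{p,q}(u,v)=\sum_{t=p}^{q}u_p\cdots u_{t-1}\;v_{t+1}\cdots v_q .
$$
Multiplying the $t$-th term by $v_t-u_t$ makes the sum telescope:
$$
(1-xy)\,F_{p,q}(u,v)=v_p\cdots v_q-u_p\cdots u_q .
$$
The same computation with $u$ and $v$ exchanged gives $(xy-1)F_{p,q}(v,u)=u_p\cdots u_q-v_p\cdots v_q$. Also, $u_p\cdots u_q\to0$ coefficientwise as $q\to\infty$, because $y$ divides each $u_c$. Hence
$$
F_{p,q}(u,v)=F_{p,q}(v,u)\quad(q<\infty),\qquad
(1-xy)\,F_{p,\infty}(u,v)=v_pv_{p+1}\cdots .\tag{2}
$$

### Step 3. The identity for one $x$ and one $y$

We claim that
$$
(1-xy)\,E_{k+1}(y)\,S_k(x)=S_k(x)\,E_k(y).\tag{3}
$$

For a set $D$ of cells, write $u(D)=\prod_{b\in D}u_{c(b)}$ and $u^+(D)=\prod_{b\in D}u_{c(b)+1}$, and likewise for $v$. Moving a cell down one row lowers its content by one. So $u^+$ of the moved set equals $u$ of the original set, and the same holds for $v$.

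Apart from a common factor $y^{|\mu|-|\eta|}$, the $(\eta,\mu)$ entries of $E_{k+1}(y)S_k(x)$ and $S_k(x)E_k(y)$ are
$$
L=\sum_\lambda u(\lambda/\mu)\,v^+(\hat\eta/\lambda)
\qquad\text{and}\qquad
R=\sum_\kappa u(\eta/\kappa)\,v(\hat\kappa/\mu).
$$
Substituting $\rho=\hat\kappa$ gives
$$
R=\sum_\rho v(\rho/\mu)\,u^+(\hat\eta/\rho).
$$
The summand of $R$ is now that of $L$ with $u$ and $v$ exchanged.

The ranges of summation also match. The condition $\kappa\subseteq\mu\subseteq\hat\kappa$ is equivalent to $\mu\subseteq\rho\subseteq\hat\mu$, and likewise for $\eta$. So both $\lambda$ and $\rho$ range over the shapes between
$$
\alpha=\mu\cup\eta\qquad\text{and}\qquad\beta=\hat\mu\cap\hat\eta .
$$
The only difference is that $\lambda_1<\infty$ and $\rho_1=\infty$.

If $\alpha\not\subseteq\beta$, both sums are empty. Otherwise the row lengths can be chosen independently in the intervals $[\alpha_i,\beta_i]$, since $\beta_{i+1}=\min(\mu_i,\eta_i)\le\alpha_i$. Both sums therefore factor, and we compare the factors.

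* **Cells outside $\beta/\alpha$.** Let $D=\eta\setminus\mu$. Then $\alpha/\mu=D$, and $\hat\eta/\beta$ is $D$ moved down one row. These cells contribute $u(D)v(D)$ to both $L$ and $R$.

* **Row $i\ge2$ of $\beta/\alpha$.** Its cells have contents $p,\dots,q-1$, where $p=\alpha_i+1-i$ and $q=\beta_i+1-i$. Summing over $t=\lambda_i+1-i$, this row contributes $F_{p,q}(u,v)$ to $L$. Likewise it contributes $F_{p,q}(v,u)$ to $R$. These are equal by (2).

* **Row $1$ of $\beta/\alpha$.** With $p=\alpha_1$, it contributes $F_{p,\infty}(u,v)$ to $L$ and $v_pv_{p+1}\cdots$ to $R$. By (2), the second is $1-xy$ times the first.

Thus $(1-xy)L=R$, which is (3).

### Step 4. Iteration

Apply (3) once for each pair $(x_i,y_j)$. Each factor $E$ moves to the right through $S_n,\dots,S_1$, and its index drops by one at each move:
$$
\begin{aligned}
&E_{n+1}(y_1)\cdots E_{n+1}(y_m)\;S_n(x_n)\cdots S_1(x_1)\\
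&\qquad=\prod_{i,j}\frac1{1-x_iy_j}\;S_n(x_n)\cdots S_1(x_1)\;E_1(y_1)\cdots E_1(y_m).
\end{aligned}
$$
By (1), the $(\eta,\mu)$ entry of this equation is Theorem 1. $\qquad\blacksquare$

## 3. Symmetry

**Corollary 2** ([GS, Theorem 3.9]). *Each $E^{\lambda/\eta}(\mathbf y|a)$ is symmetric in $\mathbf y$.*

*Proof.* For $\mu=\varnothing$, Theorem 1 reads
$$
\sum_{\ell(\lambda)\le n}s_\lambda(\mathbf x|{-a})\,E^{\lambda/\eta}(\mathbf y|\tau^{n+1}a)
=s_\eta(\mathbf x|{-a})\prod_{j=1}^m\frac{\prod_{c\ge1}(1+a_cy_j)}{\prod_{i=1}^n(1-x_iy_j)} .
$$
The right side is symmetric in $\mathbf y$, and the left side is a finite sum in each $\mathbf y$-degree. The polynomials $s_\lambda(\mathbf x|{-a})$ with $\ell(\lambda)\le n$ are linearly independent over $\mathbb Z[[a]]$, since their leading terms in graded lexicographic order are the distinct monomials $\mathbf x^\lambda$. So each coefficient $E^{\lambda/\eta}(\mathbf y|\tau^{n+1}a)$ is symmetric. Given $\lambda$, choose $n\ge\ell(\lambda)$ and rename the parameters. $\blacksquare$

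Since $E^\lambda=s_\lambda+(\text{terms of higher degree in }\mathbf y)$, triangularity also gives the basis statement of [GS, Theorem 3.9] in the completed ring of symmetric functions.

## 4. The crystal and the Schur expansion

This section follows the method of Fomin and Greene [FG]: we exhibit operators on partitions that satisfy the Knuth relations. Iwao [Iw] uses similar operators for Grothendieck polynomials.

### Two words

Call the entries and labels of an edge labeled tableau $T$ its *letters*. A label on the upper edge of $b$ has *level* $c(b)$, and an entry in $b$ has level $c(b)-1$. Let $M(T)$ be the collection of pairs (letter, level).

For a finite set $M\subset[m]\times\mathbb Z$, define two words.

* $\operatorname{rd}(M)$ lists the letters in order of increasing level, decreasingly within each level.
* $\operatorname{lv}(M)$ lists the levels in order of decreasing letter, decreasingly for each letter.

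The word $\operatorname{rd}(M(T))$ is the reading word of [GS, §4.2]. As there, the crystal operators act by the usual signature rule on this word, changing one letter and keeping its level.

Write $P(w)$ for the Schensted insertion tableau of a word $w$. Its row word is Knuth equivalent to $w$. We use two classical facts.

**(A)** *Dual RSK* [Kn; Fu, §A.4.3]. The map $M\mapsto(P,Q)=\bigl(P(\operatorname{rd}M),P(\operatorname{lv}M)\bigr)$ is a bijection onto the pairs of semistandard tableaux of conjugate shapes, with entries in $[m]$ and $\mathbb Z$ respectively. The tableau $Q$ is the transposed recording tableau of $\operatorname{rd}(M)$, each letter being recorded by its level.

**(B)** Crystal operators on words commute with $P$ and preserve the recording tableau [BS, Chapter 8].

### Operators on partitions

Let $h_j=j-1-\nu'_j$ be the content of the highest cell outside $\nu$ in column $j$. These numbers strictly increase with $j$, and their set $H(\nu)$ determines $\nu$. That cell can be added to $\nu$ exactly when $h_j-1\notin H(\nu)$, and adding it replaces $h_j$ by $h_j-1$.

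For $d\in\mathbb Z$ define a partial map $\pi_d$ on partitions as follows.

* If $d\in H(\nu)$, then $\pi_d\nu=\nu$.
* If $d\notin H(\nu)$ and $d+1\in H(\nu)$, then $\pi_d$ replaces $d+1$ by $d$. This adds a cell of content $d+1$.
* Otherwise $\pi_d\nu$ is undefined.

For a word $w=w_1\cdots w_N$, put $\pi_w=\pi_{w_1}\cdots\pi_{w_N}$, with the rightmost factor acting first.

**Lemma 3.**

*(i) The map $T\mapsto M(T)$ is a bijection from the edge labeled tableaux of shape $\lambda/\mu$ to the finite sets $M\subset[m]\times\mathbb Z$ with $\pi_{\operatorname{lv}(M)}\mu=\lambda$.*

*(ii) The partial map $\pi_w$ depends only on the Knuth class of $w$.*

*Proof.* (i) Edge labeled tableaux are built from $\mu$ by placing the $1$'s in distinct columns from left to right, then the $2$'s, and so on. Let $\nu$ be the current shape. A letter placed in column $j$ either labels the upper edge of the highest cell outside $\nu$, or fills that cell if it can be added. In both cases its level $d$ is the value of $h_j$ afterwards, and the new shape is $\pi_d\nu$.

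Conversely, there is exactly one placement of level $d$ if $\pi_d\nu$ is defined, and none otherwise. Since $h_j$ increases with $j$, a placement lies strictly to the right of the previous one exactly when its level is larger. This proves (i).

(ii) The Knuth relations are $prq\equiv rpq$ for $p\le q<r$, and $qpr\equiv qrp$ for $p<q\le r$. If $r-p\ge2$, then $\pi_p$ and $\pi_r$ involve disjoint pairs of positions and so commute. The remaining relations are
$$
\pi_d\pi_{d+1}\pi_d=\pi_{d+1}\pi_d\pi_d,\qquad
\pi_{d+1}\pi_d\pi_{d+1}=\pi_{d+1}\pi_{d+1}\pi_d .
$$
All four products contain the factor $\pi_{d+1}\pi_d$. Its output has $d,d+1\in H$ and is fixed by both maps. Hence all four are undefined if $H(\nu)$ has at most one element in $\{d,d+1,d+2\}$. Otherwise every step is defined, and all four push those elements to the left end of this interval. $\blacksquare$

Let $\mathcal Q(\lambda/\mu)$ be the set of semistandard tableaux of straight shape, with integer entries, whose row word $w$ satisfies $\pi_w\mu=\lambda$. Let $B(\nu)$ be the crystal of semistandard tableaux of shape $\nu$ with entries in $[m]$.

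**Theorem 4** (cf. [GS, Theorem 4.6 and Corollary 4.7]). *The edge labeled tableaux of shape $\lambda/\mu$ are closed under the crystal operators. Dual RSK is a crystal isomorphism from them onto $\bigsqcup_{Q\in\mathcal Q(\lambda/\mu)}B(\operatorname{sh}(Q)')$. Consequently*
$$
E^{\lambda/\mu}(\mathbf y|a)=\sum_{Q\in\mathcal Q(\lambda/\mu)}
\frac{\prod_{b\in\operatorname{sh}(Q)}a_{Q(b)}}{\prod_{b\in\lambda/\mu}a_{c(b)-1}}\;
s_{\operatorname{sh}(Q)'}(\mathbf y),
$$
*and each quotient is a monomial in $a$.*

*Proof.* By Lemma 3, a set $M$ comes from a tableau of shape $\lambda/\mu$ exactly when its tableau $Q$ lies in $\mathcal Q(\lambda/\mu)$. There is no condition on $P$. By (A) and (B), the crystal operators fix $Q$ and act on $P$ in the usual way. This proves the first two claims.

The entries of $P$ are the letters of $T$, and the entries of $Q$ are their levels. Each cell $b$ of $\lambda/\mu$ is added by one entry $c(b)-1$ of $Q$. The remaining entries of $Q$ are the levels of the labels, which give the $a$-weight of $T$. Summing over $P$ gives the formula. $\blacksquare$

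The tableau $P$ is the insertion tableau of the uncrowding map in [GS, §4.3]. Our recording tableau $Q$ is encoded differently from theirs, and we make no claim about their Conjecture 4.12.
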